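\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

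\begin{document}

\title{Strips of M\"obius structures on the circle and the simple root systole
of Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lines and strips of a monotone M\"obius structure on the circle were used by Buyalo to
metrize the space of harmonic pairs. We use this language for Hitchin representations of closed
surface groups into $\PSL(d,\R)$ and show that each simple root systole is bounded on the
whole Hitchin component. This answers a question from Canary's survey. For the first simple
root and $d\ge3$, the supremum of the systole in genus $g$ has order $\sqrt g$, in contrast
with the order $\ln g$ for hyperbolic surfaces.
\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $\Ga=\pi_1(S)$. A
{\em Hitchin representation} $\rho:\Ga\to\PSL(d,\R)$ is a continuous deformation of the
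composition of a Fuchsian representation with the irreducible representation
$\iota:\PSL(2,\R)\to\PSL(d,\R)$. For $\ga\ne1$ the logarithms of the moduli of the
eigenvalues of $\rho(\ga)$ are distinct, $\la_1>\dots>\la_d$. The {\em simple root lengths}
and {\em simple root systoles} of $\rho$ are
$$\al_k(\ga)=\la_k-\la_{k+1},\qquad \sys_k(\rho)=\inf_{\ga\ne1}\al_k(\ga),\qquad 1\le k\le d-1.$$

For $d=2$ this is the systole of a hyperbolic surface, and its maximum in genus $g$ has
order $\ln g$, see \cite{BS94}. In higher rank all curves can become long at once. The
entropy of the Hilbert length $\la_1-\la_d$ can be arbitrarily small, and already for $d=3$
the Hilbert systole is unbounded on a fixed surface, see \cite{Zh15}, \cite{Ni15}. On the
other hand, Potrie and Sambarino \cite{PS17} proved that the entropy of each $\al_k$ is
always equal to 1. In view of this, Canary's survey \cite[Section~6]{Ca21} raises the
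question whether the simple root systole is bounded above on the Hitchin component. The
entropy is an asymptotic quantity and gives no such bound by itself, and we know of no
earlier bound for any $d\ge3$.

We answer the question for all $d$ and $k$, and we find the order of the best bound for $k=1$.

\begin{thm}\label{thm:main}
(1) Let $1\le k\le d-1$ and $D=\binom dk$. Every Hitchin representation
$\rho:\Ga\to\PSL(d,\R)$ satisfies
$$\sys_k(\rho)\le83\sqrt{Dd^3g}+256\,D\ln\big(2(D+1)^2\big).$$
In particular, $\sys_1(\rho)\le350\,d^2\sqrt g$.

(2) For every $d\ge3$ there is $c(d)>0$ such that in every genus $g\ge2$ some Hitchin
representation into $\PSL(d,\R)$ has $\sys_1(\rho)\ge c(d)\sqrt g$.
\end{thm}

Since $\al_{d-k}(\ga)=\al_k(\ga^{-1})$, part (2) also holds for $k=d-1$. We do not
determine the order of growth for the other roots.

The language of lines and strips comes from Buyalo's paper \cite{Bu19}. There a M\"obius structure on the circle
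is filled by the three-dimensional space of harmonic pairs, and lengths along the lines of
the filling are measured by cross-ratios. The key step is to compare the width of a strip
with its cross-ratio and to bound distortion on the strip, see
\cite[Lemmas~3.2, 3.3, 4.1]{Bu19}. It rests on the Ptolemy axiom and on a quantitative
monotonicity axiom.

A Hitchin representation defines a monotone M\"obius structure on $X=\partial\Ga$. Instead of
the Ptolemy axiom it has a rank property (R), which bounds the number of pairwise crossing
families of chords with large cross-ratio. From (R) we obtain two strips whose intersection
has logarithmic cross-ratio comparable with their width. A distortion estimate shows that
over this intersection lies an embedded piece of the filling, of length $\sys_k(\rho)$ minus
four times the width. The volume of the filling does not depend on $\rho$, and (1) follows.
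For (2), we bend a hyperbolic orbifold so strongly that $\al_1$ is computed by zigzag paths
in the hyperbolic plane, and we arrange that all short paths drift in one direction in
homology.

\section{M\"obius structures}

\subsection{Basic notions}

We orient the circle $X$ and write $x<y<z<\dots$ for the positive cyclic order. A {\em box}
is a product $I\times J$ of disjoint closed arcs. The attracting and repelling points of
$\ga\ne1$ are denoted by $\ga^+$, $\ga^-$. We use the following facts on a Hitchin
representation $\rho$, see \cite{La06} for (H1) and (H2), \cite{GW12} for the continuity in
(H1), and \cite{FG06} for (H3).

\begin{itemize}
\item[(H1)] $\rho$ is discrete and faithful. There is a continuous equivariant map
$\xi=(\xi^j)$ from $X$ to the manifold of complete flags in $\R^d$, which takes $\ga^+$ to
the attracting flag of $\rho(\ga)$. It depends continuously on $\rho$ in the uniform topology.

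\item[(H2)] If $x_1,\dots,x_m$ are distinct and $j=j_1+\dots+j_m\le d$, then the sum
$\sum\xi^{j_i}(x_i)$ is direct. It tends to $\xi^j(x)$ when all $x_i$ tend to $x$.

\item[(H3)] For distinct $x,x',y$ there is a basis in which $\xi(x)$ and $\xi(y)$ are the
ascending and the descending coordinate flags, and $\xi(x')=u\xi(x)$ with $u$ a totally
positive lower unipotent matrix.
\end{itemize}

For unit multivectors $v\in\bigwedge^j\xi^j(x)$, $w\in\bigwedge^{d-j}\xi^{d-j}(y)$ we put
$\tau_j(x,y)=|v\wedge w|$ and $n_j(\ga,x)=|\rho(\ga)v|$. Thus $\tau_0=\tau_d=1$,
$\tau_j(x,y)=\tau_{d-j}(y,x)$, and
\begin{equation}\label{eq:tau}
\tau_j(\ga x,\ga y)\,n_j(\ga,x)\,n_{d-j}(\ga,y)=\tau_j(x,y).
\end{equation}
The cross-ratios of these functions are positive in the following sense, see \cite{MZ19} and
\cite[Theorem~5.1]{BGLPW}.

\begin{itemize}
\item[(H4)] If $0<j<d$ and $x<x'<y<y'$, then
$\tau_j(x,y)\tau_j(x',y')>\tau_j(x,y')\tau_j(x',y)$.
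\end{itemize}

For $0<j<d$ we put $G_j=\tau_{j-1}\tau_{j+1}/\tau_j^2$ and $c_j=n_{j-1}n_{j+1}/n_j^2$. By
(\ref{eq:tau}) and (H1),
\begin{equation}\label{eq:G}
G_j(\ga x,\ga y)\,c_j(\ga,x)\,c_{d-j}(\ga,y)=G_j(x,y),\qquad c_j(\ga,\ga^+)=e^{-\al_j(\ga)}.
\end{equation}

The next lemma is known; we include the short proof.

\begin{lem}\label{lem:lip}
The curve $\xi(X)$ is rectifiable, and its arclength parametrization is bilipschitz. At
points of differentiability, the derivative of $\xi^j$ maps $\xi^j$ into $\xi^{j+1}/\xi^j$.
\end{lem}

\begin{proof} Fix $x_0\ne y$ and a basis in which $\xi(x_0)$, $\xi(y)$ are the ascending and
the descending flags. For $x\ne y$ write $\xi(x)=u(x)\xi(x_0)$ with $u(x)$ lower unipotent.
By (H3) and continuity, the signs of the basis vectors can be chosen so that
$U=u(x)^{-1}u(x')$ is totally positive whenever $y<x<x'$. The subdiagonal entries of $U$ are
the increments of those of $u$. Hence the sum $b(x)$ of the subdiagonal entries of $u(x)$ is
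strictly increasing. Nonnegativity of the $2\times2$ minors gives
$0\le U_{il}\le U_{ij}U_{jl}$ for $i>j>l$. So the entries of $U$ below the subdiagonal are
$O(|b(x')-b(x)|^2)$. Thus $u$ is locally bilipschitz as a function of $b$, and $u^{-1}du/db$
is subdiagonal.
\end{proof}

From now on $X$ is parametrized by this arclength. Then $\Ga$ acts on $X$ by bilipschitz maps.

\subsection{Frames}

Let $\cF$ be the manifold of bases of $\R^d$ with determinant $\pm1$, taken up to the signs
of their vectors. Let $\cH$ be the set of triples $q=(x,y,z)$ with $y<z<x$. By (H2) there is
a unique $f(q)=(e_1,\dots,e_d)\in\cF$ such that
$$e_i\in\xi^i(x)\cap\xi^{d+1-i}(y),\qquad \pm e_1\pm\dots\pm e_d\in\xi^1(z)$$
for some choice of signs. The map $f:\cH\to\cF$ is equivariant and locally Lipschitz. We put
$$r_j=|e_1\wedge\dots\wedge e_j|,\qquad t_j(q)=\ln\frac{r_j^2}{r_{j-1}r_{j+1}}.$$
Then
\begin{equation}\label{eq:time}
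t_j(\ga q)=t_j(q)-\ln c_j(\ga,x).
\end{equation}

\begin{lem}\label{lem:time}
For fixed $x,y$, the function $z\mapsto t_j(x,y,z)$ is an increasing homeomorphism of the
open arc from $y$ to $x$ onto $\R$.
\end{lem}

\begin{proof} Let $\zeta_i\ne0$ be homogeneous coordinates of $\xi^1(z)$ in a fixed basis on
the lines $\R e_i$. Then $t_j=\ln|\zeta_j/\zeta_{j+1}|+\mathrm{const}$. The ratio
$\zeta_j/\zeta_{j+1}$ determines the hyperplane $\xi^{j-1}(x)+\xi^1(z)+\xi^{d-j-1}(y)$. By
(H2), this ratio is injective in $z$, tends to $\infty$ as $z\to x$, and tends to $0$ as
$z\to y$.
\end{proof}

\begin{lem}\label{lem:form}
For $0<j<d$ there is a $\Ga$-invariant absolutely continuous measure $\mu_j$ on the pairs of
distinct points of $X$ such that, for $x<x'<y<y'$,
\begin{equation}\label{eq:mu}
\mu_j([x,x']\times[y,y'])=\ln\frac{\tau_j(x,y)\tau_j(x',y')}{\tau_j(x,y')\tau_j(x',y)}.
\end{equation}
The measures $\vol_j=\mu_j\otimes dt_j$ on $\cH$ are $\Ga$-invariant. If $\cH$ is oriented
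by $dx\wedge dy\wedge dz$ and $\theta=f^{-1}df$, then
\begin{equation}\label{eq:form}
\tfrac13\tr(\theta\wedge\theta\wedge\theta)=\vol_1+\dots+\vol_{d-1}.
\end{equation}
\end{lem}

\begin{proof} The ascending flag of $f$ is $\xi(x)$, and the descending one is $\xi(y)$. So
by Lemma~\ref{lem:lip}, almost everywhere $\theta$ is tridiagonal with
$$\theta_{j+1,j}=p_j\,dx,\qquad\theta_{j,j+1}=p_j'\,dy,\qquad
(\theta_{jj}-\theta_{j+1,j+1})(\partial_z)=\partial_zt_j.$$
Let $v=e_1\wedge\dots\wedge e_j$ and $w=e_{j+1}\wedge\dots\wedge e_d$. Modulo $v$, the
derivative $\dot v$ in $x$ is obtained by replacing $e_j$ with $p_je_{j+1}$. Modulo $w$, the
derivative $\dot w$ in $y$ is obtained by replacing $e_{j+1}$ with $p_j'e_j$. For these
representatives $\dot v\wedge w=v\wedge\dot w=0$ and
$\dot v\wedge\dot w=-p_jp_j'\,v\wedge w$. The mixed derivative of $\ln|v(x)\wedge w(y)|$ does
not depend on the normalization of $v(x)$ and $w(y)$, hence
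$\partial_x\partial_y\ln\tau_j=-p_jp_j'$. Thus $\mu_j=-p_jp_j'\,dx\,dy$ satisfies
(\ref{eq:mu}). It is a positive measure by (H4), and it is invariant by (\ref{eq:tau}). The
invariance of $\vol_j$ follows from (\ref{eq:time}). Finally, for a tridiagonal matrix of
1-forms the left side of (\ref{eq:form}) is
$$\sum_j(\theta_{jj}-\theta_{j+1,j+1})\wedge\theta_{j,j+1}\wedge\theta_{j+1,j}
=\sum_j(-p_jp_j')\,\partial_zt_j\;dx\wedge dy\wedge dz.\qedhere$$
\end{proof}

\begin{rem} The measure $\mu_1$ is the Liouville current of \cite{BCLS18}, where it is
related to the flow with periods $\al_1$. For the currents with other $j$, see \cite{MZ19}.
\end{rem}

\subsection{Axioms}

We fix $k$ and put $\mu_0=\mu_d=0$,
$$\mu=\mu_k,\qquad\nu=\mu_{k-1}+2\mu_k+\mu_{k+1},\qquad P=\tau_{k-1}\tau_k^2\tau_{k+1}.$$
The function $|xy|=P(x,y)P(y,x)$ is a continuous semi-metric on $X$. By (\ref{eq:tau}) its
cross-ratios are $\Ga$-invariant, so it defines an invariant M\"obius structure. Let
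$D=\binom dk$ and $K_0=\ln(2(D+1)^2)$. We need two properties.

\begin{itemize}
\item[(M)] Monotonicity: $|xy|\cdot|x'y'|>|xy'|\cdot|x'y|$ whenever $x<x'<y<y'$.

\item[(R)] Rank: if $x_0<\dots<x_D<y_0<\dots<y_D$, then
$\mu([x_{i-1},x_i]\times[y_{i-1},y_i])\le K_0$ for some $i$.
\end{itemize}

Property (M) is the monotonicity axiom of \cite{Bu19}, and it follows from (H4).

\begin{lem}\label{lem:rank} Property (R) holds.
\end{lem}

\begin{proof} On a box the multivectors $v(x)$, $w(y)$ can be chosen continuously, and then
$v\wedge w$ has a constant sign. Since $\dim\bigwedge^k\R^d=D$, the matrix
$(\tau_k(x_i,y_j))_{0\le i,j\le D}$ is singular. Put
$m_{ab}=\mu([x_{a-1},x_a]\times[y_{b-1},y_b])$, and assume that $m_{aa}>K_0$ for all $a$. By
(\ref{eq:mu}), for a permutation $\pi$ we have
$$\ln\prod_i\frac{\tau_k(x_i,y_i)}{\tau_k(x_i,y_{\pi(i)})}
=\sum_{a,b}m_{ab}\Big(\#\{i\ge a:\,i\ge b\}-\#\{i\ge a:\,\pi(i)\ge b\}\Big).$$
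All the brackets are nonnegative, and those with $a=b$ add up to $|\pi|:=\sum_i(i-\pi(i))_+$.
The positive and the negative parts of the vector $(i-\pi(i))_i$ both have sum $|\pi|$, so
there are at most $(D+1)^{2n}$ permutations with $|\pi|=n$. Therefore the terms of the
determinant with $\pi\ne\mathrm{id}$, divided by the diagonal term, have total modulus less
than $\sum_{n\ge1}2^{-n}=1$. This is a contradiction.
\end{proof}

Dominance arguments of this kind are familiar in total positivity, compare \cite{KV06}.

\section{Lines and strips}

\subsection{Lines}

Following \cite{Bu19}, pairs $(x,y)$ and $(z,u)$ are called {\em harmonic} if
$|xz|\cdot|yu|=|xu|\cdot|yz|$, and the harmonic pairs with a given axis $(x,y)$ form a
{\em line}. By (M), every $(x,y,z)\in\cH$ has a unique harmonic completion $u$. So $\cH$ is
the filling by harmonic pairs with a chosen oriented axis.

Fix any $\ga_0\ne1$, and put $o_\pm=\ga_0^\pm$. Let $X_1$ be the open arc from $o_-$ to
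$o_+$, and let $X_2$ be the other open arc. The coordinate of the projection of $x$ to the
line $\h_o$ with axis $(o_-,o_+)$ is
$$s(x)=\ln\frac{|xo_-|}{|xo_+|}.$$
By (M), $s$ is an increasing homeomorphism $X_1\to\R$ and a decreasing homeomorphism
$X_2\to\R$. For a closed arc $I$ in $X_1$ or $X_2$ we denote by $\width(I)$ the length of
$s(I)$. This is the width of the strip between the perpendiculars to $\h_o$ through the ends
of $I$. For $I\subset X_1$, (\ref{eq:mu}) gives
$\width(I)=\nu(I\times\ov X_2)+\nu(\ov X_2\times I)$, and similarly for $J\subset X_2$. Hence
\begin{equation}\label{eq:width}
\nu(I\times\ov X_2)\le\width(I),\qquad\nu(\ov X_1\times J)\le\width(J).
\end{equation}
We identify $X_1\times X_2$ with $\R^2$ using $s$ in both factors.

\begin{lem}\label{lem:square} For all sufficiently large $W$ we have $\mu([0,W]^2)\ge W/8$.
\end{lem}

\begin{proof} For $\rho(\ga_0)$ put $l_j=(\la_1+\dots+\la_j)+(\la_1+\dots+\la_{d-j})$. By
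(\ref{eq:tau}), the substitution $x\mapsto\ga_0x$ multiplies $\tau_j(x,o_-)/\tau_j(x,o_+)$ by
$e^{l_j}$. Hence $\ga_0$ acts on $\R^2$ as the translation by $(p,p)$, where
$p=2(l_{k-1}+2l_k+l_{k+1})$, and $\mu([0,p]\times\R)=l_k$. Since
$$2l_k-l_{k-1}-l_{k+1}=\al_k(\ga_0)+\al_{d-k}(\ga_0)>0,$$
we have $l_k>p/8$. So some bounded rectangle $[0,p]\times[-W_0,W_0]$ has measure greater than
$p/8$. The square $[0,W]^2$ contains $W/p-O(1)$ of its translates.
\end{proof}

\subsection{Width of a strip}

\begin{lem}\label{lem:box}
For every $K\ge K_0$ there are arcs $I\subset X_1$, $J\subset X_2$ of width $w=64DK$ with
$\mu(I\times J)>K$.
\end{lem}

\begin{proof} Call a box {\em heavy} if its $\mu$-measure exceeds $K$. Take $W=2^mw$ with $m$
so large that Lemma~\ref{lem:square} applies; then $[0,W]^2$ is heavy. For $0\le i\le m$
divide it into $2^i\times2^i$ equal cells of level $i$. Along an antidiagonal of this grid
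both arcs of a cell advance in the cyclic order of $X$. By (R), an antidiagonal contains
fewer than $D$ heavy cells, because $D$ such cells could be enlarged to consecutive heavy
boxes. So there are fewer than $2^{i+1}D$ heavy cells of level $i$.

Assume that no cell of level $m$ is heavy. Then $[0,W]^2$ is covered by cells which are not
heavy and whose parents are heavy. Their number is less than $4\sum_{i<m}2^{i+1}D<8D\,2^m$.
Thus $\mu([0,W]^2)<8DK2^m=W/8$, contrary to Lemma~\ref{lem:square}.
\end{proof}

\subsection{Distortion on a strip}

Let $I\subset X_1$, $J\subset X_2$ have width $w$. We fix $(x_*,y_*)\in I\times J$, write
$G=G_k$, and for $q=(x,y,z)\in\cH$ lying over $I\times J$ we put
$$t(q)=t_k(q)-\ln G(x,y_*).$$

\begin{lem}\label{lem:return}
If $\ga\ne1$ and both $q$ and $\ga q$ lie over $I\times J$, then
$$\sys_k(\rho)\le|t(\ga q)-t(q)|+4w.$$
\end{lem}

\begin{proof} On the set $U=(\ov X_1\times J)\cup(I\times\ov X_2)$ consider the function
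$$\phi(x,y)=\ln\frac{G(x,y)G(x_*,y_*)}{G(x,y_*)G(x_*,y)}.$$
Up to sign, this is the value of $\mu_{k-1}-2\mu_k+\mu_{k+1}$ on a box contained in
$\ov X_1\times J$ or in $I\times\ov X_2$. By (\ref{eq:width}), $|\phi|\le w$. For
$x,\ga x\in\ov X_1$ and $y,\ga y\in\ov X_2$ put
$$u(x)=\ln\frac{c_k(\ga,x)G(\ga x,y_*)}{G(x,y_*)},\qquad
v(y)=\ln\frac{c_{d-k}(\ga,y)G(x_*,\ga y)}{G(x_*,y)}.$$
If $(x,y)$ and $(\ga x,\ga y)$ lie in $U$, then (\ref{eq:G}) gives
\begin{equation}\label{eq:uv}
|u(x)+v(y)|=|\phi(x,y)-\phi(\ga x,\ga y)|\le2w.
\end{equation}

Now let $q=(x,y,z)$. By (\ref{eq:time}), $t(\ga q)-t(q)=-u(x)$. There are two cases.

(1) $\ga^+\in\ov X_1$. Then $u(\ga^+)=-\al_k(\ga)$. Applying (\ref{eq:uv}) to $(\ga^+,y)$ and
to $(x,y)$, we obtain $\al_k(\ga)\le|u(x)|+4w$.

(2) $\ga^+\in\ov X_2$. Then $v(\ga^+)=-\al_{d-k}(\ga)=-\al_k(\ga^{-1})$. Applying
(\ref{eq:uv}) to $(x,\ga^+)$, we obtain $\al_k(\ga^{-1})\le|u(x)|+2w$.
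\end{proof}

\section{Volume of the filling}

The quotient $\Ga\backslash\cH$ is a closed oriented Lipschitz 3-manifold homeomorphic to the
unit tangent bundle of $S$. We put $V_j=\vol_j(\Ga\backslash\cH)\ge0$. The following identity
is an instance of the rigidity of Chern--Simons invariants of flat bundles \cite{CS74}. Since
the Lipschitz structure of $\cH$ varies with $\rho$, we give a homological proof.

\begin{pro}\label{pro:volume} For every Hitchin representation,
$$V_1+\dots+V_{d-1}=V:=\tfrac23\pi^2(d^3-d)(g-1).$$
\end{pro}

\begin{proof} First, let $\rho$ factor through $\iota$, as it always does for $d=2$. In a
projective coordinate on $X$, the function $\tau_j$ equals $|x-y|^{j(d-j)}$ up to factors
depending on one variable. So $\mu_j=j(d-j)\,dx\,dy/(x-y)^2$. The proof of
Lemma~\ref{lem:time} shows that $t_j$ is the hyperbolic arclength parameter of the projection
of $z$ to the geodesic $yx$. The measure $dx\,dy\,dt/(x-y)^2$ is half of the Riemannian volume
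of the unit tangent bundle. Thus $V_j=4\pi^2(g-1)\,j(d-j)$, and the sum is $V$.

Now let $d\ge3$, and let $\rho_r$, $0\le r\le1$, be a path of Hitchin representations with
frame maps $f_r$. The closed biinvariant 3-form $\frac13\tr((A^{-1}dA)^3)$ on $\SL(d,\R)$
descends to a form $\Omega$ on $\cF$ and on the manifolds $Y_r=\rho_r(\Ga)\backslash\cF$. The
induced map $f_r:\Ga\backslash\cH\to Y_r$ is Lipschitz. So by (\ref{eq:form}),
$\sum V_j(\rho_r)$ is the value of $\Omega$ on the class
$(f_r)_*[\Ga\backslash\cH]\in H_3(Y_r;\R)$.

Let $E=\Ga\backslash([0,1]\times\widetilde S\times\cF)$, where $\Ga$ acts on $\cF$ by $\rho_r$
over $r$. This is a fiber bundle over $[0,1]\times S$, and the inclusion of its part $E_r$
over $\{r\}\times S$ is a homotopy equivalence. Fix an equivariant continuous map
$\pi:\cH\to\widetilde S$. By (H1), the maps $F_r=(r,\pi,f_r):\Ga\backslash\cH\to E_r$ are
homotopic to each other in $E$.

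The fiber $\cF$ is the quotient of the connected group $\SL(d,\R)$ by a finite subgroup. So
it has the real homology of $\operatorname{SO}(d)$, and $H_1(\cF;\R)=H_2(\cF;\R)=0$. As
$\dim S=2$, the Serre spectral sequence shows that $H_3(\cF;\R)\to H_3(E;\R)$ is onto. Hence
there is one class $\eta\in H_3(\cF;\R)$ whose image in $H_3(E_r;\R)$ is
$(F_r)_*[\Ga\backslash\cH]$ for every $r$. Projecting $E_r$ to $Y_r$, we find that
$\sum V_j(\rho_r)=\langle\Omega,\eta\rangle$ does not depend on $r$.
\end{proof}

\begin{pro}\label{pro:upper}
For every $K\ge K_0$ we have $\sys_k(\rho)\le V/K+256DK$.
\end{pro}

\begin{proof} Take $I$, $J$ and $w=64DK$ as in Lemma~\ref{lem:box}. We may assume that
$L=\sys_k(\rho)-4w>0$. By Lemma~\ref{lem:return}, the set of all $q$ over $I\times J$ with
$0<t(q)<L$ is disjoint from its translates by nontrivial elements of $\Ga$. By
Lemma~\ref{lem:time}, its $\vol_k$-measure is $L\mu(I\times J)$. Thus $LK\le V_k\le V$.
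\end{proof}

\section{Zigzag paths and large systole}

In this section $d\ge3$, and $c$, $C$ denote positive constants which depend only on $d$. A
matrix is called {\em positive} if all its entries are positive. We use the Birkhoff
contraction coefficient \cite{Bi57} of a positive matrix,
$$\kappa(M)=\tanh\Big(\frac14\max\ln\frac{M_{ij}M_{kl}}{M_{il}M_{kj}}\Big)<1.$$
It is submultiplicative, and it does not increase under multiplication by an invertible
nonnegative matrix. By Hopf's inequality \cite{Ho63}, $e^{-\al_1(M)}\le\kappa(M)$. We write
$\iota$ as the symmetric power in its orthonormal monomial basis.

\subsection{Walls and passages}

Let $\Ga_0=\langle a,b\mid[a,b]^2\rangle$ be the group of a torus with one cone point of
order 2, and let $h:\Ga_0\to\Z^2$ be given by $h(a)=(1,0)$, $h(b)=(0,1)$. We use the maximum
norm on $\Z^2$. Put
$$N=2g-2,\qquad Q=\lfloor\sqrt N\rfloor,\qquad\Lambda=\{v\in\Z^2:\,v_1+Qv_2\equiv0\bmod N\}.$$
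The lattice $\Lambda$ has index $N$, contains $N\Z^2$, and has no nonzero vector of norm less
than $Q$. The subgroup $h^{-1}(\Lambda)$ corresponds to a torus with $N$ cone points. A double
cover branched at all of them is a closed surface of genus $g$. So we may assume that
$\Ga\subset\Ga_0$ and $h(\Ga)\subset\Lambda$.

For a large $T$, define $\ep$ by $\sinh(T/2)\sinh(\ep/2)=1/\sqrt2$, and put
$$a=\diag(e^{T/2},e^{-T/2}),\qquad b=B(\ep),\qquad
B(t)=\mat{\cosh(t/2)}{\sinh(t/2)}{\sinh(t/2)}{\cosh(t/2)}.$$
These isometries of the hyperbolic plane have perpendicular axes and pair the opposite sides
of a quadrilateral with angles $\pi/4$. This realizes $\Ga_0$ as a Fuchsian group. The tiling
by quadrilaterals maps $h$-equivariantly onto the square tiling of $\R^2$.

The translates of the oriented axis of $a$ are called {\em walls}. A vertex of a tile is
{\em adjacent} to the wall which crosses this tile. Their distance $\de$ satisfies
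$\tanh\de=\cosh(T/2)\tanh(\ep/2)$, which tends to $1/\sqrt2$ as $T\to\infty$. The projections
of the adjacent vertices to a wall are its {\em marked points}. They are spaced $T$ apart and
are the same for both sides of the wall.

In each component of the complement of the walls, the edges of the tiling disjoint from the
walls form a 4-valent tree. Its edges have length at least $T$ and meet at right angles. The
vertices of the tree adjacent to a given wall span a bi-infinite path. An ordered pair of
distinct walls which bound one component is called a {\em passage}. There are three types:

\begin{itemize}
\item a {\em thin} passage: the two paths share an edge, and the walls are at distance $\ep$;
\item a {\em turn}: the paths share only a vertex, and the walls are at distance $2\de$;
\item a {\em long} passage: the paths are disjoint.
\end{itemize}

A broken geodesic with long sides and angles at least $\pi/2$ stays uniformly close to a
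geodesic. Hence, for large $T$, the walls of a long passage are at distance at least $T/2$.
For the same reason, a hyperbolic element whose axis crosses no wall has translation length
at least $T/2$.

An {\em anchor} of a passage is a common vertex of the two paths. A thin passage has two
anchors, and a turn has one. We coorient both walls in the direction of the passage. A
cooriented wall with a marked point is the image of the imaginary axis, with the point $i$ and
the right side, under a unique isometry preserving these data and the orientation of the
wall. Applying $\iota$ to this element of $\operatorname{PGL}(2,\R)$, we get a basis of
$\R^d$. The transition matrix between the bases at the two projections of an anchor is
$$M^\pm=\iota(a^{\pm1/2}\,b\,a^{\mp1/2})\quad\text{or}\quad
M^0=\iota\big(B(2\de)\mat0110\big)$$
for a thin passage or a turn respectively. These matrices are positive, all their minors are
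nonzero, and $M^-$ is the transpose of $M^+$. As $T\to\infty$,
\begin{equation}\label{eq:limit}
M^+\to\iota\mat1{\sqrt2}01,\qquad M^0\to\iota\mat1{\sqrt2}{\sqrt2}1.
\end{equation}

\subsection{Choice of twists}

We introduce $d$ {\em states} $j=0,\dots,d-1$, each with a pair of indices $\si_j$, a sign
$\epsilon_j$ and a length $T_j$:
$$\si_0=\{1,d\},\ \ \epsilon_0=1,\ \ T_0=(d-1)T;\qquad
\si_j=\{j,j+1\},\ \ \epsilon_j=-1,\ \ T_j=T\ \ (j\ge1).$$
We denote by $M[j,j']$ the submatrix of $M$ with rows $\si_j$ and columns $\si_{j'}$, rescaled
to have determinant $\pm1$. Given a real {\em twist} $\vartheta_j$, we put
$$a_j=\diag(e^{T_j/2},e^{-T_j/2}),\qquad
b_j=\diag(e^{\epsilon_j\vartheta_j/2},e^{-\epsilon_j\vartheta_j/2})\,M^+[j,j].$$
A vector $v\in\Z^2$ is called {\em forward} if $v_2>0$, or if $v_2=0$ and $v_1>0$. A nonempty
sum of forward vectors is nonzero.

\begin{lem}\label{lem:twist}
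If $T$ is large enough in terms of $d$ and $g$, then for every state $j$ there is a twist
$\vartheta_j$ with the following property. For every product
$w=a_j^{m_1}b_j\cdots a_j^{m_r}b_j$, $r\ge1$, $m_i\in\Z$, there is $v\in\Z^2$ such that

(i) $v\equiv\sum_i(m_i,\epsilon_j)\bmod N$;

(ii) the hyperbolic translation length of $w$ is at least $c\|v\|$;

(iii) if $\|v\|<N$, then $v$ is forward.
\end{lem}

\begin{proof} Let $\beta$, $\beta'$ be the upper and the lower off-diagonal entries of
$M^+[j,j]$. For every twist, $\tr[a_j,b_j]=2-4\chi_j^2$, where
$\chi_j=\sinh(T_j/2)\sqrt{\beta\beta'}$. We claim that $1\le\chi_j\le2^d$ for large $T$. Since
$\beta'=e^{-T_j}\beta$, (\ref{eq:limit}) gives $\chi_0^2\to2^{d-3}$ and $\chi_j^2\to j(d-j)/2$
for $j\ge1$. This suffices for $d\ge4$. For $d=3$, the ratio of the diagonal product to the
off-diagonal product in $M^+[j,j]$ is $\coth^4(\ep/2)$ if $j=0$, and
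$\cosh\ep/(2\sinh^2(\ep/2))$ otherwise. In both cases it equals $\cosh^2(T_j/2)$, so
$\chi_j=1$.

Consider the hyperbolic tori with one hole or cusp given by generators $A$, $A'$ with
perpendicular axes and with lengths satisfying
$$1\le\ell(A)\le2,\qquad\sinh(\ell(A)/2)\sinh(\ell(A')/2)=\chi_j.$$
Their commutator trace is $2-4\chi_j^2$. We identify their homology with $\Z^2$ using $A$,
$A'$. Both generators have length at most $C$. By the collar lemma, an element of class $v$
has length at least $c\|v\|$.

Write $\epsilon=\epsilon_j$, and for an integer $l\ge1$ put
$$\Psi=\begin{pmatrix}1&lN\\ \epsilon N&1+\epsilon lN^2\end{pmatrix}\in\SL(2,\Z),\qquad
\Psi\equiv1\bmod N.$$
Choose a free basis $a'$, $b'$ of $\langle A,A'\rangle$ with classes $\Psi^{-1}(1,0)$ and
$\Psi^{-1}(0,\epsilon)$. The simple curve $a'$ has class $(1+\epsilon lN^2,-\epsilon N)$. It is
obtained from the simple curve of class $(1,-\epsilon N)$, which crosses $A$ exactly $N$
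times, by $lN$ Dehn twists along $A$. So $\ell(a')=lN^2\ell(A)+O(1)$, where the error is
bounded in terms of $d$ and $N$. Choose $l$ with $|lN^2-2T_j/3|\le N^2$. For large $T$, by
continuity there is a value $\ell(A)\in[1,2]$ for which $\ell(a')=T_j$.

The axes of $a'$ and $b'$ cross. After a conjugation in $\operatorname{PGL}(2,\R)$ we have
$a'=a_j$, and $b'$ is positive. The commutator trace is the same for all free bases, so the
off-diagonal product of $b'$ is $\beta\beta'$. Hence $b'$ is diagonally conjugate to $b_j$ for
some $\vartheta_j$. With this twist, $v=\Psi^{-1}\sum_i(m_i,\epsilon)$ satisfies (i) and (ii).
The second coordinate of $\Psi v$ is $\epsilon r$, that is, $Nv_1+(lN^2+\epsilon)v_2=r>0$. This
gives (iii).
\end{proof}

As $t\to\infty$, the matrix $\iota(B(t))$ tends projectively to a positive matrix of rank one.
We now fix $T$ so large that Lemma~\ref{lem:twist} holds and
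\begin{equation}\label{eq:long}
\kappa(\iota(B(t)))<e^{-Q}\quad\text{for all }t\ge T/2,
\end{equation}
and we fix the twists given by the lemma.

\subsection{Bending}

We use bending deformations, see \cite{JM87}. The commutator of two matrices does not change
if one of them is multiplied on the right by a matrix commuting with the other.

Let $Y$ be the traceless part of the square of $d\iota\mat0110$. It commutes with $\iota(b)$,
so $a\mapsto\iota(a)e^{\eta Y}$, $b\mapsto\iota(b)$ is a representation of $\Ga_0$. The matrix
$d\iota\mat0110$ is symmetric and tridiagonal, with zero diagonal and with off-diagonal
entries $\sqrt{j(d-j)}$. Hence $Y_{jj}-Y_{j+1,j+1}=-2(d-2j)$. The function
$$\psi(\eta)=\sum_{j=1}^{d-1}(d-2j)\,\al_j\big(\iota(a)e^{\eta Y}\big)$$
thus has $\psi(0)=0$ and $\psi'(0)=-2\sum(d-2j)^2\ne0$. For large $n$ choose $\eta_n\to0$ with
$nN\psi(\eta_n)=\vartheta_0-\sum_{j\ge1}\vartheta_j$, and let $\rho_n'$ be the corresponding
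representation.

In an ordered eigenbasis write $\rho_n'(a)=e^{A_n}$ with $A_n$ diagonal. The consecutive
differences of its diagonal entries are $T_{n,j}=\al_j(\rho_n'(a))\to T$. Let
$Z_n=\diag(z_1,\dots,z_d)$ be the traceless matrix with
\begin{equation}\label{eq:Z}
z_j-z_{j+1}=nN(d-2j)\,T_{n,j}+\vartheta_j,\qquad 1\le j\le d-1.
\end{equation}
By the choice of $\eta_n$, we have $z_1-z_d=\vartheta_0$. We define
$$\rho_n(a)=\rho_n'(a),\qquad\rho_n(b)=\rho_n'(b)e^{Z_n}.$$
Both $\rho_n'$ and $\rho_n$ are deformations of $\iota|_{\Ga_0}$, so their restrictions to
$\Ga$ are Hitchin representations.

Choose the eigenbasis of $\rho_n'(a)$ so that it converges to the basis attached to a marked
point of the axis of $a$. Transport it to all marked points by $\rho_n'(\Ga_0)$, changing the
signs of alternate vectors when the coorientation is reversed. The transition matrices of
anchored passages then converge to $M^\pm$ and $M^0$.

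Suppose that a period of the axis of $\ga\in\Ga$ crosses $r\ge1$ walls. Follow the zigzag path
which runs alternately along these walls and across the passages between them. Bending inserts
$e^{\pm Z_n}$ at each crossing, so $\rho_n(\ga)$ is conjugate to
\begin{equation}\label{eq:product}
D_1M_1\cdots D_rM_r.
\end{equation}
Here $M_i$ is the transition matrix for $\rho_n'$ from the $i$th wall to the next one, and
$D_i$ is diagonal with positive diagonal entries. If no passage is long, we choose anchors
periodically. The images in $\Z^2$ of the anchors before and after the $i$th wall differ by a
vector $(m_i,s_i)$, where $s_i=\pm1$ is the direction of crossing, and
\begin{equation}\label{eq:D}
D_i=\exp(m_iA_n+s_iZ_n),\qquad h(\ga)=\sum_i(m_i,s_i).
\end{equation}
A thin passage preserves the direction of crossing, and a turn reverses it.

\begin{lem}\label{lem:short}
Let $n$ be large, $\ga\in\Ga\setminus\{1\}$ and $\al_1(\rho_n(\ga))\le Q$. Then the axis of
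$\ga$ crosses a wall and has no long passage, and $r$ is bounded independently of $n$ and $\ga$.
\end{lem}

\begin{proof} Let $\xi_n$ be the flag curve of $\rho_n'$. To any cooriented geodesic with ends
$x,y$ attach a basis on the lines $\xi_n^i(x)\cap\xi_n^{d+1-i}(y)$, with signs such that
$\xi_n^1(z)$ has positive coordinates for $z$ on the chosen side. For walls this agrees with
the bases above up to positive factors. The pairs of geodesics at a distance in $[T/2,T]$,
cooriented in the direction from the first to the second, form a compact set modulo $\Ga$. By
(H1) and (\ref{eq:long}), for large $n$ all their transition matrices are positive and have
$\kappa<e^{-Q}$. Subdividing the common perpendicular, we get the same for all distances at
least $T/2$.

So all factors $M_i$ in (\ref{eq:product}) are positive, and a long passage would give
$\al_1>Q$. If the axis crosses no wall, then $\rho_n(\ga)$ is conjugate to $\rho_n'(\ga)$. The
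latter is conjugate to a transition matrix between a perpendicular to the axis and its image
under $\ga$, and again $\al_1>Q$. Finally, $\kappa(M^\pm)<1$ and $\kappa(M^0)<1$, which bounds
$r$.
\end{proof}

\subsection{Length of a zigzag path}

\begin{pro}\label{pro:lower} We have $\liminf_n\sys_1(\rho_n|_\Ga)\ge cQ$.
\end{pro}

\begin{proof} Assume that along a subsequence $\al_1(\rho_n(\ga_n))\to L<Q$, where
$\ga_n\in\Ga\setminus\{1\}$. We have to show that $Q\le CL$. By Lemma~\ref{lem:short}, we may
assume that in (\ref{eq:product}) the number $r$, the signs $s_i$ and the types of the
passages do not depend on $n$, and that each $M_i$ converges to some
$\ov M_i\in\{M^+,M^-,M^0\}$. We pass to further subsequences without mention.

{\em Step 1: states.} Let $\Delta_i\ge\Delta_i'$ be the two largest diagonal entries of $D_i$.
Since the $\ov M_i$ are positive, up to factors independent of $n$ the product
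(\ref{eq:product}) has $e^{\la_1}\ge\prod\Delta_i$ and
$e^{\la_1+\la_2}\le\prod\Delta_i\Delta_i'$. Hence every ratio $\Delta_i/\Delta_i'$ is bounded.
Let $y_1,\dots,y_d$ be the logarithms of the diagonal entries of $D_i$. By (\ref{eq:Z}) and
(\ref{eq:D}),
$$y_j-y_{j+1}=\big(m_i+s_i\,nN(d-2j)\big)T_{n,j}+s_i\vartheta_j.$$
We may assume that each integer in the brackets is constant or tends to $\pm\infty$.

If $s_i=1$, these integers decrease in $j$ with step $2nN$. So for $1<j<d$, either
$y_{j-1}-y_j$ or $y_{j+1}-y_j$ tends to $+\infty$. The two largest entries therefore have
indices $1$ and $d$. As $y_1-y_d=m_i\sum_jT_{n,j}+\vartheta_0$ is bounded, we may assume that
$\ov m_i=m_i$ is constant. We assign to this crossing the state $j_i=0$.

If $s_i=-1$, the integers increase in $j$ with step $2nN$. At most one of them is constant. If
none were, a single entry would dominate all the others. So $\ov m_i=m_i-nN(d-2j)$ is constant
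for exactly one $j$, and we assign to the crossing the state $j_i=j$.

In both cases $s_i=\epsilon_{j_i}$ and $\ov m_i\equiv m_i\bmod N$. For $j=j_i$, the matrix
$D_i/\Delta_i$ tends to a diagonal matrix supported on $\si_j$, where it is proportional to
$$\ov D_i=a_j^{\ov m_i}\diag(e^{\epsilon_j\vartheta_j/2},e^{-\epsilon_j\vartheta_j/2}).$$
Thus the rescaled product (\ref{eq:product}) converges to a matrix of rank two. Its nonzero
eigenvalues are proportional to those of
$$\Pi=\prod_{i=1}^r\ov D_i\,\ov M_i[j_i,j_{i+1}],\qquad j_{r+1}=j_1.$$
Since $|\det\Pi|=1$, the spectral radius of $\Pi$ is $e^{L/2}$.

{\em Step 2: switches.} Call the $i$th passage a {\em switch} if $j_i\ne j_{i+1}$. Every turn
is a switch. A change of anchor changes $m_i$ and $m_{i+1}$ by $\pm1$ and does not affect the
states. We choose the anchors of thin passages so that $\ov M_i=M^+$ if $j_i\le j_{i+1}$, and
$\ov M_i=M^-$ otherwise.

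At a thin switch both states are nonzero. For $1\le j<j'$, the submatrix of
$\iota\mat1{\sqrt2}01$ with rows $\si_j$ and columns $\si_{j'}$ is positive and invertible. So
is every $2\times2$ submatrix of the limit of $M^0$. By (\ref{eq:limit}), the matrices
$\ov M_i[j_i,j_{i+1}]$ at the switches therefore have entries at least $c$ and
$\kappa\le e^{-c}$. These constants do not depend on $T$ or $g$.

{\em Step 3: runs.} Suppose there are $p\ge1$ switches. Up to a cyclic permutation,
$\Pi=R_1S_1\cdots R_pS_p$, where the $S_l$ are the matrices of the switches and $R_l$ is the
product over a run of crossings with one state $j$. The matrix $R_lM^+[j,j]$ is the product of
the factors $a_j^{\ov m_i}b_j$ over this run. Let $v^l$ be its vector from
Lemma~\ref{lem:twist}. Denote by $|R_l|$ the sum of the entries of the nonnegative matrix $R_l$.
By (\ref{eq:limit}), the entries of $M^+[j,j]$ are at most $C$, hence
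$2\ln|R_l|\ge c\|v^l\|-C$.

Replacing each $S_l$ by the matrix with all entries $c$ does not increase the spectral radius.
So $e^{L/2}\ge\prod_lc|R_l|$, that is,
$$L\ge c\sum_l\|v^l\|-Cp.$$
Hopf's inequality gives $L\ge cp$. Together these estimates yield
\begin{equation}\label{eq:drift}
\sum_l\|v^l\|\le CL.
\end{equation}
If there is no switch, Lemma~\ref{lem:twist} applies to $\Pi$ itself and gives
(\ref{eq:drift}) with a single vector.

By (\ref{eq:D}), $\sum_lv^l\equiv h(\ga_n)\bmod N$, so $\sum_lv^l\in\Lambda$. If
$\sum_l\|v^l\|<Q$, then all the $v^l$ are forward, and their sum is a nonzero vector of
$\Lambda$ of norm less than $Q$. There is no such vector. Thus $Q\le CL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{pro:upper} with $K=K_0+\sqrt{V/(256D)}$ gives
$$\sys_k(\rho)\le32\sqrt{DV}+256DK_0.$$
Since $V<\frac23\pi^2d^3g$ and $32\pi\sqrt{2/3}<83$, this is the first estimate in (1). For
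$k=1$ we have $D=d$ and $K_0\le1.45\,d$, and the second estimate follows because $g\ge2$. Part
(2) follows from Proposition~\ref{pro:lower}, because $Q\ge\sqrt g/2$.
\end{proof}

\end{document}
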